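\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Et}{\widetilde E}
\newcommand{\Dt}{\widetilde D}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\tr}{Tr}

\title{A short proof of the It\^o formula with cancellation\\ in Hilbert and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two It\^o formulae of Flandoli, Russo and Zanco for mild processes, in Hilbert and in Banach spaces, are obtained from one short argument. The cancellation hypothesis makes the functional of class $C^{1,2}$ on the Hilbert space $D(A^2)$, so the classical It\^o formula and a single passage to the limit suffice. The original statements omit a hypothesis of absolute continuity in time. We add it and show that it is necessary. The same proof gives a corrected version of the formula for path-dependent functionals.
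\end{abstract}

\section{Introduction}

In infinite dimensions the It\^o formula meets an obstacle as soon as the drift contains an unbounded operator. A mild solution of
\begin{equation*}
\mathrm{d}X(t)=AX(t)\ud t+B(t)\ud t+C(t)\ud W(t)
\end{equation*}
in a Hilbert space $H$ need not take values in $D(A)$, and then the usual expansion of $F(t,X(t))$ cannot be written down. Flandoli, Russo and Zanco \cite{FRZ} observed that the sum
\begin{equation}\label{eq:G}
G(t,x)=\frac{\partial F}{\partial t}(t,x)+\langle Ax,DF(t,x)\rangle
\end{equation}
often extends continuously to a space containing the process, even when neither summand does. They obtained an It\^o formula with $G$ in place of these two terms, first for $F$ defined on $H$ \cite[Theorem 1]{FRZ} and then for $F$ defined only on a Banach space $E\subset H$ \cite[Theorem 2]{FRZ}.

Their proof involves three approximations. For the first theorem, $F$ is mollified in time, and both $F$ and $X$ are regularized by Yosida operators. For the second, the first is applied to $F(t,\sJ_nx)$, where $\sJ_n:H\to E$ is a further sequence of operators. The convergence of every term is checked in each of the two stages, and the trace term requires estimates on adjoint operators and a product structure on $E$.

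The aim of this note is to prove both theorems at once, with one approximation and with no regularization of $F$. We read \eqref{eq:G} as a formula for the time derivative:
\[
\frac{\partial F}{\partial t}(t,x)=G(t,x)-\langle Ax,DF(t,x)\rangle .
\]
The right-hand side is continuous on $[0,T]\times D(A^2)$. Thus $F$ is already of class $C^{1,2}$ on a \emph{Hilbert} space, whatever the Banach space $E$ may be. An average of $X$ along the semigroup is an ordinary It\^o process in that space. We apply the classical formula to it and remove the average by dominated convergence.

Two statements of \cite{FRZ} need correction (we follow the numbering of the arXiv version). First, in the two theorems \eqref{eq:G} is assumed only for almost every $t$, so that, read literally, both fail when $F$ is the Cantor function of $t$. We add absolute continuity in $t$. This property follows from the conclusion, so we cover every pair $F,G$ for which the original statements are true. Second, the application to path-dependent functionals \cite[Theorem 4]{FRZ} needs an additional assumption, for which we give a counterexample and a remedy.

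The tools we use are classical. Ichikawa \cite{I82,I84} approximated mild solutions by strong ones, and proved an It\^o formula when the Kolmogorov operator applied to $F$ extends continuously. See \cite{AGMRS} for an account and an extension to jump noise; there $F$ belongs to $C^{1,2}([0,T]\times H)$ from the start. The mild It\^o formulae of \cite{DPJR,CJKP} are different identities, in which the semigroup remains inside $F$. The scheme of smoothing $X$ by operators commuting with the semigroup, and of using compactness of the paths for domination, is taken from \cite{FRZ}. Our averages are the usual G\aa rding vectors \cite[Section 1.2]{Pazy}, and we expand the trace in a basis of the noise space as in \cite{BNVW,DPJR}. What we add is the restriction to $D(A^2)$, which removes the time mollification and merges the two stages. We know of no earlier simplification of the proof in \cite{FRZ}.

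Section \ref{sec:main} contains the formula and its proof. In Section \ref{sec:FRZ} we specialize it to the two settings of \cite{FRZ}. Section \ref{sec:path}, on which nothing before it depends, treats path-dependent functionals.

\section{An It\^o formula in Hilbert and Banach spaces}\label{sec:main}

Fix $T>0$, separable Hilbert spaces $H$ and $U$, and a strongly continuous semigroup $e^{tA}$ on $H$ with generator $A$. We are given Banach spaces $\Et\subset E\subset H$, with continuous inclusions that may be equalities, such that
\begin{enumerate}[label=(\Roman*)]
\item $D(A)\subset\Et$;
\item $e^{tA}$ restricts to a strongly continuous semigroup on $\Et$ and on $E$.
\end{enumerate}
Let $W$ be a $U$-valued Wiener process with trace class covariance $Q$, relative to a complete filtration $(\mathcal F_t)$. We may take the filtration right-continuous, since passing to $(\mathcal F_{t+})$ changes none of the integrals below. We call a progressively measurable $H$-valued process $X$ \emph{admissible} if, for each $t\in[0,T]$, almost surely,
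\begin{equation}\label{eq:mild}
X(t)=e^{tA}X^0+\int_0^te^{(t-s)A}B(s)\ud s+\int_0^te^{(t-s)A}C(s)\ud W(s)\quad\text{in }H,
\end{equation}
where $X^0$ is $\mathcal F_0$-measurable, $B$ and $C$ are progressively measurable with values in $E$ and $L(U,E)$, and almost surely
\begin{enumerate}[label=(\Roman*),start=3]
\item $\int_0^T\big(\|B(s)\|_E+\|C(s)\|_{L(U,E)}^2\big)\ud s<\infty$;
\item $\{X(t):t\in[0,T]\}$ is a relatively compact subset of $\Et$.
\end{enumerate}
Given an orthonormal basis $(u_k)$ of $U$, put $c_k(s)=C(s)Q^{1/2}u_k$. Then
\begin{equation}\label{eq:ck}
\int_0^T\sum_k\|c_k(s)\|_E^2\ud s\le\tr Q\int_0^T\|C(s)\|^2_{L(U,E)}\ud s<\infty\quad\text{a.s.}
\end{equation}
We write $F\in C^{0,2}([0,T]\times E)$ if the real function $F$ and its Fr\'echet derivatives $DF$, $D^2F$ in $x$ are jointly continuous. The class $C^{1,2}$ also requires a jointly continuous $\partial F/\partial t$.

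\begin{theorem}\label{thm:main}
Let $F\in C^{0,2}([0,T]\times E)$ and $G\in C([0,T]\times\Et)$ satisfy
\begin{equation}\label{eq:hyp}
F(t,x)=F(0,x)+\int_0^t\big(G(s,x)-\langle Ax,DF(s,x)\rangle\big)\ud s,\qquad t\in[0,T],\ x\in D(A^2).
\end{equation}
Then for every admissible $X$ and every $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:ito}
\begin{aligned}
F(t,X(t))={}&F(0,X^0)+\int_0^t\Big(G(s,X(s))+\langle B(s),DF(s,X(s))\rangle\Big)\ud s\\
&+\frac12\int_0^t\sum_kD^2F(s,X(s))\big(c_k(s),c_k(s)\big)\ud s
+\int_0^t\langle DF(s,X(s)),C(s)\ud W(s)\rangle .
\end{aligned}
\end{equation}
\end{theorem}

The proof uses three standard facts of stochastic calculus in Hilbert spaces, none of which involves an unbounded operator.

\begin{proposition}\label{prop:classical}
Let $K$ be a separable Hilbert space. All integrands below are progressively measurable.
\begin{enumerate}[label=\emph{(\alph*)}]
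\item Let $\mathrm{d}Z=\beta\ud t+\theta\ud W$ in $K$, with $\|\beta\|_K+\|\theta\|_{L(U,K)}^2$ a.s.\ integrable on $[0,T]$. For $f\in C^{1,2}([0,T]\times K)$, with all derivatives evaluated at $(t,Z(t))$,
\[
\mathrm{d}f(t,Z)=\Big(\frac{\partial f}{\partial t}+\langle\beta,Df\rangle+\frac12\sum_kD^2f\big(\theta Q^{1/2}u_k,\theta Q^{1/2}u_k\big)\Big)\ud t+\langle Df,\theta\ud W\rangle .
\]
\item Let $\kappa:[0,T]\to L(H,K)$ be strongly continuous and let $\|C\|_{L(U,H)}^2$ be a.s.\ integrable. Taking a jointly measurable version of the inner integral on the right,
\[
\int_0^t\!\int_s^t\kappa(r-s)C(s)\ud r\ud W(s)=\int_0^t\!\int_0^r\kappa(r-s)C(s)\ud W(s)\ud r\quad\text{a.s.}
\]
\item If $\ell_n$ are $U^*$-valued and $\int_0^T\sum_k|\ell_n(s)Q^{1/2}u_k|^2\ud s\to0$ in probability, then $\int_0^t\ell_n\ud W\to0$ in probability.
\end{enumerate}
\end{proposition}

Part (a) is the classical It\^o formula; for a version that assumes only continuity of the derivatives see \cite[Theorem 2.4]{BNVW}. Parts (b) and (c) are in \cite[Chapter 4]{DPZ}. Part (b) is the stochastic Fubini theorem, applied after stopping when $\int_0^\cdot\|C\|^2\ud s$ reaches a given level.

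\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: $F$ is of class $C^{1,2}$ on $D(A^2)$.}
Let $K=D(A^2)$, a separable Hilbert space for the norm $(|x|^2+|Ax|^2+|A^2x|^2)^{1/2}$. The inclusion $D(A)\subset\Et$ is continuous by the closed graph theorem, so $x\mapsto x$ and $x\mapsto Ax$ are bounded from $K$ to $\Et$. Hence the integrand in \eqref{eq:hyp} is continuous on $[0,T]\times K$. It follows that $F\in C^{1,2}([0,T]\times K)$ and that \eqref{eq:G} holds everywhere on $[0,T]\times K$.

\smallskip
\emph{Step 2: the formula for an average of $X$.}
Choose $\rho\in C_c^\infty(0,1)$ with $\rho\ge0$ and $\int\rho=1$, and set
\[
R_\eps x=\int_0^1\rho(r)\,e^{\eps rA}x\ud r,\qquad X_\eps=R_\eps X,\qquad 0\le\eps\le1 .
\]
Fix $\eps>0$. Differentiating $e^{\tau A}R_\eps x=\int_0^\infty\rho(r-\tau/\eps)e^{\eps rA}x\ud r$ in $\tau$ shows that $A^mR_\eps\in L(H)$ for every $m$. In particular $R_\eps$ and $AR_\eps$ belong to $L(H,K)$. Since $R_\eps$ commutes with the semigroup,
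\[
R_\eps e^{(t-s)A}h=R_\eps h+\int_s^tAR_\eps e^{(r-s)A}h\ud r\quad\text{in }K,\qquad h\in H .
\]
Apply $R_\eps$ to \eqref{eq:mild}, insert this identity in each of the three terms, and exchange the integrals by Fubini's theorem and Proposition \ref{prop:classical}(b). This gives
\[
X_\eps(t)=R_\eps X^0+\int_0^t\big(AX_\eps(s)+R_\eps B(s)\big)\ud s+\int_0^tR_\eps C(s)\ud W(s)\quad\text{in }K .
\]
Thus $X_\eps$ is a version of an It\^o process in $K$, whose coefficients are integrable by (III) and (IV). By Step 1, Proposition \ref{prop:classical}(a) applies to $F$ and this process, and the terms $\partial F/\partial t$ and $\langle AX_\eps,DF\rangle$ add up to $G$. The result is exactly \eqref{eq:ito} with $X^0,X,B,C$ replaced by $R_\eps X^0,X_\eps,R_\eps B,R_\eps C$.

\smallskip
\emph{Step 3: the limit $\eps\to0$.}
By (II), the map $(\eps,x)\mapsto R_\eps x$ is continuous from $[0,1]\times\Et$ to $\Et$ and from $[0,1]\times E$ to $E$, and $M=\sup_\eps\|R_\eps\|_{L(E)}$ is finite. As $R_0$ is the identity, the terms $F(t,X_\eps(t))$ and $F(0,X_\eps(0))$ converge a.s.\ to those in \eqref{eq:ito}.

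Fix $\omega$ for which (III) and (IV) hold, and let $\Gamma$ be the closure of the path in $\Et$. The set $\Gamma'=\{R_\eps x:\eps\in[0,1],\,x\in\Gamma\}$ is a continuous image of a compact set. So $G$, $DF$ and $D^2F$ are bounded on $[0,T]\times\Gamma'$ by some $N=N(\omega)$. Each of the following four quantities is continuous in $\eps\in[0,1]$ and obeys the bound shown:
\begin{align*}
|G(s,X_\eps(s))|&\le N,\\
|\langle R_\eps B(s),DF(s,X_\eps(s))\rangle|&\le NM\|B(s)\|_E,\\
|D^2F(s,X_\eps(s))(R_\eps c_k(s),R_\eps c_k(s))|&\le NM^2\|c_k(s)\|_E^2,\\
|\langle R_\eps c_k(s),DF(s,X_\eps(s))\rangle|&\le NM\|c_k(s)\|_E .
\end{align*}
By (III), \eqref{eq:ck} and dominated convergence, the expressions inside the absolute values converge to their values at $\eps=0$: the first two in $L^1(0,T)$, the third in $L^1(0,T;\ell^1)$, and the fourth in $L^2(0,T;\ell^2)$. Therefore the Lebesgue integrals converge almost surely, and the stochastic integral converges in probability by Proposition \ref{prop:classical}(c). This proves \eqref{eq:ito}.
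\end{proof}

\begin{remark}\label{rem:necessary}
Condition \eqref{eq:hyp} is necessary. For $x\in D(A^2)$ the constant process $X\equiv x$ is admissible, with $B=-Ax$ and $C=0$, and for this process \eqref{eq:ito} is \eqref{eq:hyp}. So the formula holds for all admissible processes if and only if it holds for these constant ones.
\end{remark}

\section{Application to the two settings of Flandoli, Russo and Zanco}\label{sec:FRZ}

Put $\Dt=\{x\in D(A):Ax\in E\}$. The two settings of \cite{FRZ} are as follows. In both, $X$ satisfies \eqref{eq:mild}, (III) and (IV), and a progressively measurable version is understood.

\smallskip
\noindent\emph{Hilbert setting.} Here $E=H$, so that $\Dt=D(A)$. The space $\Et$ is any Banach space continuously embedded in $H$ that contains $D(A)$ and on which $e^{tA}$ is strongly continuous. We put $H_1=H$.

\smallskip
\noindent\emph{Banach setting.} Here $H=H_1\times H_2$ and $E=H_1\times E_2$, where the Banach space $E_2$ is densely and continuously embedded in the Hilbert space $H_2$. The range of $C(s)$ lies in $H_1\times\{0\}$, which we identify with $H_1$. One assumes that $D(A)\subset E$, and that $e^{tA}$ is strongly continuous on the closure $\Et$ of $D(A)$ in $E$. One also assumes that there are operators $\sJ_n\in L(H,E)$, commuting with $A$ on $D(A)$, such that
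\begin{equation}\label{eq:J}
\sJ_n\Et\subset\Dt,\qquad \sJ_nx\to x\ \text{ in }E\ \text{ for every }x\in E .
\end{equation}

In either setting, write $\tr_{H_1}S=\sum_j(Sh_j,h_j)_H$, where $(h_j)$ is an orthonormal basis of $H_1$.

\begin{corollary}[{\cite[Theorems 1 and 2]{FRZ}}, with \eqref{eq:AC} added]\label{cor:FRZ}
In either setting, let $F\in C^{0,2}([0,T]\times E)$ and $G\in C([0,T]\times\Et)$. Suppose that $\partial F/\partial t$ exists and \eqref{eq:G} holds on $\sT\times\Dt$, where $\sT\subset[0,T]$ has full measure, and that
\begin{equation}\label{eq:AC}
t\mapsto F(t,x)\ \text{ is absolutely continuous for each }x\in D(A^2).
\end{equation}
Then \eqref{eq:ito} holds, and the series in it equals $\tr_{H_1}\big[C(s)QC(s)^*D^2F(s,X(s))\big]$.
\end{corollary}

\begin{proof}
Since $D(A^2)\subset\Dt$, integrating \eqref{eq:G} gives \eqref{eq:hyp}. The only other hypothesis of Theorem \ref{thm:main} to be checked is strong continuity on $E$ in the Banach setting. The space $\Et$ is dense in $H$ and closed in $E$, and the continuous operator $\sJ_n:H\to E$ maps it into $\Dt\subset\Et$. Hence $\sJ_nH\subset\Et$, and the convergence in \eqref{eq:J} gives $E=\Et$. So (II) holds and Theorem \ref{thm:main} applies.

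For the trace, put $\Lambda=D^2F(s,X(s))$. We have $CQC^*f=\sum_k\langle c_k,f\rangle c_k$ for $f\in E^*$, and $c_k\in H_1$. Therefore
\[
\tr_{H_1}[CQC^*\Lambda]=\sum_{j,k}\Lambda(h_j,c_k)\,(c_k,h_j)_H=\sum_k\Lambda(c_k,c_k),
\]
where the double series converges absolutely by the Cauchy--Schwarz inequality in $j$.
\end{proof}

\begin{remark}\label{rem:cantor}
Assumption \eqref{eq:AC} cannot be omitted. Take $H$ finite-dimensional, $A=0$, $\sJ_n=I$, $T=1$, and let $F(t,x)$ be the Cantor function of $t$. All the other hypotheses hold with $G=0$, and \eqref{eq:ito} at $t=1$ reads $1=0$. The proof in \cite{FRZ} uses absolute continuity tacitly, when it differentiates the time mollification of $F$ under the integral sign.

By Remark \ref{rem:necessary}, \eqref{eq:AC} holds whenever the formula is valid for all $X$ allowed in the setting, so it excludes no true case. It is also automatic when $[0,T]\setminus\sT$ is countable: the difference of the two sides of \eqref{eq:hyp} is then continuous in $t$ with zero derivative off a countable set, and hence constant.
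\end{remark}

\section{Application to path-dependent functionals}\label{sec:path}

We have just seen that \eqref{eq:J} forces $E=\Et$. The spaces used in \cite[Section 5]{FRZ} for path-dependent functionals have $E\ne\Et$, so they do not fall under the Banach setting. They are
\[
H=\R^d\times L^2(-T,0;\R^d),\qquad E=\R^d\times C([-T,0];\R^d),\qquad \Et=\{x\in E:x_2(0)=x_1\},
\]
with $\|x\|_E^2=|x_1|^2+\|x_2\|_\infty^2$. The operator $Ax=(0,x_2')$, with domain $\{x\in\Et:x_2\in W^{1,2}\}$, generates the semigroup
\[
e^{tA}x=\big(x_1,\ x_2(\cdot+t)\ind_{[-T,-t)}+x_1\ind_{[-t,0]}\big),
\]
which is strongly continuous on $H$ and on $\Et$ but does not preserve $E$.

Let $W$ be a finite-dimensional standard Brownian motion, and let $\mathrm{d}y=b\ud t+\sigma\ud W$ be an It\^o process in $\R^d$. Put
\[
X(t)=\big(y(t),\,y((t+\cdot)^+)\big),\qquad B=(b,0),\qquad C=(\sigma,0).
\]
Then \eqref{eq:mild} holds because $e^{(t-s)A}(a,0)=(a,a\ind_{\{s\le t+\cdot\}})$. The paths of $X$ are continuous in $\Et$ by uniform continuity of $y$, so $X$ is admissible. Theorem 4 of \cite{FRZ} asserts \eqref{eq:ito} in this situation, assuming on $F$ only regularity and cancellation. This fails even for smooth $F$.

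\begin{example}\label{ex:jump}
Let $d=1$, $y=W$ and $F(t,x)=t\,(x_1-x_2(0))^2$, which represents the functional $f(t,\gamma)=t\,(\gamma(t)-\gamma(t-))^2$. On $\Et$ the functions $F$, $\partial F/\partial t$ and $DF$ vanish, so \eqref{eq:G} and \eqref{eq:hyp} hold with $G=0$. But $D^2F(t,x)\big((1,0),(1,0)\big)=2t$, and \eqref{eq:ito} would read $0=t^2/2$.
\end{example}

Step 3 of our proof shows what is missing. For $h=(a,0)$ we have
\[
R_\eps h=(a,\varphi_\eps a),\qquad \varphi_\eps(\xi)=\int_{-\xi/\eps}^{\infty}\rho(r)\ud r,\qquad \xi\in[-T,0].
\]
The function $\varphi_\eps$ vanishes for $\xi\le-\eps$ and increases to $1$ at $\xi=0$. Thus $\|R_\eps h\|_E=\sqrt2\,\|h\|_E$, but $R_\eps h$ does not converge to $h$ in $E$. It is enough to assume this convergence when tested against the derivatives of $F$. Such a condition is a variant of the one-jump continuity of Flandoli and Zanco \cite[Section 5]{FZ}.

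\begin{theorem}\label{thm:path}
In the setting of this section, let $F\in C^{0,2}([0,T]\times E)$ and $G\in C([0,T]\times\Et)$ satisfy \eqref{eq:hyp}. Suppose that for all $(t,x)\in[0,T]\times\Et$ and $h\in\R^d\times\{0\}$, as $\eps\to0$,
\begin{equation}\label{eq:jump}
\langle R_\eps h,DF(t,x)\rangle\to\langle h,DF(t,x)\rangle,\qquad D^2F(t,x)(R_\eps h,R_\eps h)\to D^2F(t,x)(h,h).
\end{equation}
Then \eqref{eq:ito} holds.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{thm:main} uses the semigroup on $E$ only for the last three integrands in Step 3. Their bounds remain valid with $M=\sqrt2$, because $B$ and $c_k$ take values in $\R^d\times\{0\}$. Since $X_\eps(s)\to X(s)$ in $\Et$, and $R_\eps B(s)$ and $R_\eps c_k(s)$ stay bounded in $E$, replacing $X_\eps(s)$ by $X(s)$ in these integrands causes an error that tends to zero. Their pointwise convergence then follows from \eqref{eq:jump}, and the rest of the proof is unchanged.
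\end{proof}

\begin{example}
Let $F(t,x)=\int_{-t}^0g(x_1,x_2(\xi))\ud\xi$ with $g\in C^2(\R^{2d})$, the integral functional considered in \cite{FRZ}. For $x\in D(A^2)$,
\[
\frac{\partial F}{\partial t}(t,x)=g(x_1,x_2(-t)),\qquad \langle Ax,DF(t,x)\rangle=g(x_1,x_1)-g(x_1,x_2(-t)),
\]
so \eqref{eq:hyp} holds with $G(t,x)=g(x_1,x_1)$. Condition \eqref{eq:jump} holds because $0\le\varphi_\eps\le\ind_{[-\eps,0]}$. Hence Theorem \ref{thm:path} applies.
\end{example}

\end{document}
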